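\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DET}{\mathsf{DET}}
\newcommand{\NL}{\mathsf{NL}}
\newcommand{\Ptime}{\mathsf{P}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\CEP}{\mathsf{CEP}}
\newcommand{\aR}{R_+}
\newcommand{\mR}{R_{{\scriptscriptstyle \bullet}}}
\newcommand{\rhs}{\mathsf{rhs}}
\newcommand{\val}{\mathsf{val}}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}

\title{A Short Proof of the Circuit Evaluation Dichotomy\\ for Finite Semirings}
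\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ganardi, Hucke, K\"onig and Lohrey classified the complexity of evaluating circuits over a
fixed finite semiring, which need not have a zero or a one. The problem lies in
$\DET \subseteq \NC^2$ if the multiplicative semigroup is solvable and no subsemiring has
distinct additive and multiplicative identities, and it is $\Ptime$-complete otherwise.
A short proof of this theorem is given, including the underlying reduction to the additive and
the multiplicative semigroup. A Ramsey argument shows that only parse trees of bounded width
matter for the value of a circuit. These trees are summed by evaluating one multiplicative
circuit and a constant number of additive circuits.
\end{abstract}

\section{Introduction}

The circuit evaluation problem for an algebraic structure asks for the value of a term that is
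given as a directed acyclic graph. For a fixed finite structure this takes polynomial time, and
the question is whether it can be done fast in parallel. Boolean circuits give a
$\Ptime$-complete problem \cite{Lad75}, even without negation \cite{Gol77}. For finite
semigroups, Beaudry, McKenzie, P\'eladeau and Th\'erien \cite{BMPT97} showed that solvability
separates membership in $\DET$ from $\Ptime$-completeness.

Ganardi, Hucke, K\"onig and Lohrey \cite{GHKL16} settled the case of finite semirings; see
\cite{GHKL17,GHKL18} for the conference and journal versions. They call a semiring
\emph{$\{0,1\}$-free} if none of its subsemirings has an additive identity and a multiplicative
identity that differ, and they prove for every finite semiring $R$:
\begin{enumerate}[(1)]
\item If $R$ is not $\{0,1\}$-free, then evaluating circuits over $R$ is $\Ptime$-complete.
\item If $R$ is $\{0,1\}$-free, then evaluating circuits over $R$ reduces in constant depth to
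graph reachability and to circuit evaluation over the semigroups $(R,+)$ and $(R,\cdot)$.
\end{enumerate}
Nearly all the work lies in (2). The proof in \cite{GHKL16} splits the polynomial computed by each
gate into short and long monomials. The short ones are counted with arithmetic circuits of
bounded multiplication depth. The long ones are moved into the ideal generated by the
idempotents and sorted by the idempotents near their two ends, which produces a ``type
admitting'' circuit. Then a rank function on $R$ is constructed, and the circuit is evaluated rank
by rank, each phase computing candidate values and determining which of them can be trusted.
We know of no earlier proof that takes a different route.

In this paper we prove (2) without the split into short and long monomials, without types or
ranks, and without checking candidate values. The value of a gate is the sum of the values of
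its parse trees. We regard the left summand of every addition as the default, and define the
\emph{width} of a parse tree as the number of lowest nodes at which it departs from the default.
The proof has two steps. First, over a $\{0,1\}$-free semiring, all trees whose width reaches a
certain constant can be dropped from the sum. This rests on one application of Ramsey's theorem.
Second, over any finite semiring, the trees of a fixed width can be summed in parallel: width $0$
is a circuit over $(R,\cdot)$, and each further width is a circuit over $(R,+)$.

\paragraph*{Further related work}
Several ingredients are taken from \cite{GHKL16}, and all of them are proved here: the argument
for (1), the basic consequence of $\{0,1\}$-freeness in Lemma~\ref{lemma-idempotent}, the idea
of keeping one summand of each addition to obtain a multiplicative circuit
\cite[Theorem~5.12]{GHKL16}, and the device of pushing constant factors down to the inputs
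\cite[Lemma~5.5]{GHKL16}. What is new is Lemma~\ref{lemma-ramsey} and its use to bound the
width in Proposition~\ref{prop-step-1}.

Parse trees of semiring circuits are classical, see \cite{JS82}, as is the use of Ramsey's theorem
to find idempotent factors in long products. Bounding a parameter of the relevant trees and then
solving linear systems is the scheme of the derivation tree analysis of Esparza, Kiefer and
Luttenberger \cite{EKL11}; see \cite{LS11} for non-idempotent addition. The parameter there is
the dimension (Strahler number) of a tree. Frisk et al.~\cite{FIK26} show that, over stable
commutative semirings, deep derivation trees are absorbed by collections of shallower ones. Our
recurrences resemble Strassen's computation of homogeneous components \cite{Str73}.

\section{Computational complexity}

We follow the conventions of \cite{GHKL16}; a general reference is \cite{Vol99}. Hardness for
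$\Ptime$ is meant under logspace reductions. The class $\AC^0(\NL, f_1,\ldots,f_k)$ consists of the
functions computed by $\mathsf{DLOGTIME}$-uniform Boolean circuits of constant depth, polynomial
size and unbounded fan-in, with oracle gates for directed graph reachability and for
$f_1,\ldots,f_k$. It contains all logspace computable functions (suitably padded) and is closed under
composition. The languages in $\AC^0(\NL)$ are those in $\NL$. The closure of the integer
determinant under constant depth oracle reductions is denoted by $\DET$, and
$\NL \subseteq \DET \subseteq \NC^2$.

\section{Semigroups and semirings}

A finite semigroup is \emph{solvable} if all its subgroups are solvable, and \emph{aperiodic} if
they are all trivial. A \emph{semiring} $R$ consists of a commutative semigroup $\aR = (R,+)$ and a
semigroup $\mR = (R,\cdot)$ that satisfy both distributive laws. No identities are required, and
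a \emph{subsemiring} is any non-empty subset closed under both operations. For an integer $n \ge 1$,
the sum of $n$ copies of $x$ is written $nx$.

From now on $R$ is a fixed finite semiring. Every element of a finite semigroup has an idempotent
power, so by taking a common multiple we can fix $\omega \geq 1$ such that
\[
x^\omega x^\omega = x^\omega \quad\text{and}\quad \omega x + \omega x = \omega x
\qquad\text{for all } x \in R .
\]
To allow empty products, let $R^1 = R \cup \{\varepsilon\}$ be $\mR$ with a new identity
$\varepsilon$. To allow empty sums, let $R_\bot = R \cup \{\bot\}$ be the semiring $R$ with a new zero
$\bot$, so that $x + \bot = x$ and $x \bot = \bot x = \bot$. A factor $\varepsilon$ is simply
omitted. For $u,v \in R^1$ the map $x \mapsto uxv$ on $R_\bot$ preserves sums.

For $a,b \in R$ we say that $a$ \emph{absorbs} $b$ if $a+b=a$. In this case $uav$ absorbs $ubv$ for
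all $u,v \in R^1$, and $a+c$ absorbs $b$ for all $c \in R$. So a sum absorbs whatever one of its
subsums absorbs.

The next lemma, essentially \cite[Lemma~5.14]{GHKL16}, is our only use of $\{0,1\}$-freeness.

\begin{lemma} \label{lemma-idempotent}
Let $R$ be $\{0,1\}$-free and let $e,f \in R$ with $e^2=e$. Then $\omega (efe)^\omega$ absorbs $e$.
\end{lemma}

\begin{proof}
The element $z = \omega (efe)^\omega$ satisfies $z+z = zz = ez = ze = z$. Put $z_0 = z$ and
$z_i = z + ie$ for $i \geq 1$. Then $z_i + z_j = z_{i+j}$ and $z_i z_j = z_{ij}$ for all
$i,j \geq 0$. Thus the $z_i$ form a subsemiring with additive identity $z_0$ and multiplicative
identity $z_1$. Hence $z_0 = z_1$, that is, $z = z+e$.
\end{proof}

\section{Circuit evaluation and main results}

A \emph{circuit} $\C$ over $R$ is a finite set of gates, one of which is the output. Each gate $A$
has a right-hand side $\rhs(A)$, which is a constant $a \in R$ (then $A$ is an \emph{input gate}),
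a sum $B+C$, or a product $B \cdot C$. The gates $B$ and $C$ are given in this order and may be
equal. The dependencies between gates must be acyclic, so each gate $A$ has a value $[A] \in R$.
The problem $\CEP(R)$ is to decide whether the output gate has a given value. The problems
$\CEP(S)$ for finite semigroups $S$ are defined in the same way.

With an oracle for $\CEP(S)$ one finds the values of all gates by querying all pairs of a gate and
an element in parallel. We may also allow right-hand sides that are non-empty terms of bounded size
in gates and constants. Indeed, in logspace one can split such terms using new gates, and bypass
a gate with $\rhs(A)=B$ by following the chain of such gates to its end.

We use two known results. The second is needed only for Corollary~\ref{coro-main}.

\begin{theorem}[\cite{Lad75,Gol77}] \label{thm-boolean}
Evaluating Boolean circuits is $\Ptime$-complete over each of the bases $\{\wedge,\neg\}$ and
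$\{\wedge,\vee\}$.
\end{theorem}

\begin{theorem}[\cite{BMPT97}] \label{thm-semigroups}
For a finite semigroup $S$, the problem $\CEP(S)$ is in $\NL$ if $S$ is aperiodic, in $\DET$ if $S$
is solvable, and $\Ptime$-complete if $S$ is not solvable.\footnote{The statement in \cite{BMPT97}
is for monoids; adjoin an identity for the upper bounds and pass to a non-solvable subgroup for the
lower bound. That paper defines $\DET$ by $\NC^1$-reductions, but its proof also works for constant
depth reductions, as noted in \cite[Section~4]{GHKL16}.}
\end{theorem}

The theorem that we reprove is the following.

\begin{theorem}[{\cite[Theorem~4.4]{GHKL16}}] \label{thm-main}
Let $R$ be a finite semiring. If $R$ is $\{0,1\}$-free, then
$\CEP(R) \in \AC^0(\NL, \CEP(\aR), \CEP(\mR))$. If it is not, then $\CEP(R)$ is $\Ptime$-complete.
\end{theorem}

We first deal with the second statement.

\begin{lemma} \label{lemma-hard}
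If $R$ is not $\{0,1\}$-free, then $\CEP(R)$ is $\Ptime$-complete.
\end{lemma}

\begin{proof}
Evaluation gate by gate takes polynomial time. For hardness, take a subsemiring with additive
identity $0$ and multiplicative identity $1 \neq 0$. We have
$0 \cdot 0 = 0 \cdot 0 + 1 \cdot 0 = (0+1) \cdot 0 = 0$. Let $t$ be the sum of $\omega$ copies of
$1$. Then $t+t = t \cdot t = t$ and $0 \cdot t = t \cdot 0 = 0$. If $t \neq 0$, then $+$ and $\cdot$
act on $\{0,t\}$ as $\vee$ and $\wedge$. If $t=0$, then $\omega \geq 2$, and $xy$ and
$1+(\omega-1)x$ act on $\{0,1\}$ as $x \wedge y$ and $\neg x$. In both cases
Theorem~\ref{thm-boolean} applies.
\end{proof}

Since $\aR$ is commutative and hence solvable, Theorems~\ref{thm-semigroups} and~\ref{thm-main} give
the dichotomy.

\begin{corollary} \label{coro-main}
If $R$ is $\{0,1\}$-free and $\mR$ is solvable, then $\CEP(R) \in \DET$; otherwise $\CEP(R)$ is
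$\Ptime$-complete. If $R$ is $\{0,1\}$-free and both $\aR$ and $\mR$ are aperiodic, then
$\CEP(R) \in \NL$.\footnote{The condition on $\aR$ is omitted in \cite[Corollary~4.6]{GHKL16}, but it
is needed unless $\oplus\mathsf{L} \subseteq \NL$. The group $(\Z_2,+)$ with all products equal to $0$
is $\{0,1\}$-free and multiplicatively aperiodic, and its circuits count paths modulo $2$.}
\end{corollary}

\section{Proof of Theorem~\ref{thm-main}}

It remains to prove the upper bound. Let $\C$ be a circuit over $R$.

\begin{definition}
A \emph{parse tree} of a gate $A$ is an ordered tree with root labelled $A$, in which some nodes may be
\emph{marked}. It is built as follows.
\begin{itemize}
\item If $A$ is an input gate, the root is an unmarked leaf.
\item If $\rhs(A) = B \cdot C$, the root is unmarked. Its left subtree is a parse tree of $B$ and its
right subtree is a parse tree of $C$.
\item If $\rhs(A) = B + C$, the root has one subtree. Either the root is unmarked and the subtree is a
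parse tree of $B$, or the root is marked and the subtree is a parse tree of $C$.
\end{itemize}
The \emph{value} $\val(T) \in R$ of a parse tree $T$ is the product, from left to right, of the
constants at its leaves. A \emph{lowest mark} is a marked node without marked proper descendants.
The \emph{width} of $T$ is the number of its lowest marks.
\end{definition}

Different occurrences of a gate in a tree make their choices independently, and the two choices at a
sum give different trees even if $B=C$. By induction and distributivity,
\begin{equation} \label{eq-all-trees}
[A] \ = \sum_{T \text{ parse tree of } A} \val(T).
\end{equation}
Let $[A]_d \in R_\bot$ be the part of this sum that comes from the trees of width exactly $d$. Each gate
$A$ has exactly one parse tree of width $0$, namely the one without marks. We call it the
\emph{default tree} of $A$. In particular $[A]_0 \in R$.

\begin{example}
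The circuit $a_1 + (a_2 + (\cdots + a_n))$ has $n$ parse trees. They have up to $n-1$ marks, but all have
width at most $1$. In the circuit $(a_1+b_1) \cdots (a_n+b_n)$, the width of a parse tree is the number
of factors in which it chooses $b_i$.
\end{example}

The upper bound follows from the next two propositions, because a constant number of elements of
$R_\bot$ can be added in $\AC^0$.

\begin{proposition} \label{prop-step-1}
If $R$ is $\{0,1\}$-free, then there is an $m \geq 1$, depending only on $R$, such that
$[A] = [A]_0 + [A]_1 + \cdots + [A]_{m-1}$ for every gate $A$ of every circuit over $R$.
\end{proposition}

\begin{proposition} \label{prop-step-2}
For every fixed $d \geq 0$, the values $[A]_d$ of all gates $A$ of a given circuit over $R$ can be
computed in $\AC^0(\NL, \CEP(\aR), \CEP(\mR))$.
\end{proposition}

\subsection{Step 1: Reduction to parse trees of bounded width}

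We first show that when a long product $(a_1+b_1) \cdots (a_m+b_m)$ is multiplied out, the term
$a_1 \cdots a_m$ is absorbed by the sum of the others.

\begin{lemma} \label{lemma-ramsey}
If $R$ is $\{0,1\}$-free, then there is an $m \geq 1$ with the following property. Let
$a_1,b_1,\ldots,a_m,b_m \in R$, and for $I \subseteq \{1,\ldots,m\}$ let $p_I$ be the product
$a_1 \cdots a_m$ with $a_i$ replaced by $b_i$ for all $i \in I$. Then $\sum_{I \neq \emptyset} p_I$
absorbs $p_\emptyset$.
\end{lemma}

\begin{proof}
By Ramsey's theorem \cite{Ram30} there is an $m$ such that, whenever the pairs $i<j$ from
$\{0,\ldots,m\}$ are coloured with $|R|^2$ colours, there are $i_0 < i_1 < \cdots < i_{3\omega}$
among which all pairs have the same colour. Give $i<j$ the colour
\[
(a_{i+1} \cdots a_j, \ b_{i+1} \cdots b_j),
\]
and let $(e,f)$ be the common colour. The three pairs from $i_0,i_1,i_2$ show that $e^2=e$. We have
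$p_\emptyset = uev$, where $u = a_1 \cdots a_{i_0}$ and $v = a_{i_{3\omega}+1} \cdots a_m$ belong to $R^1$.

For $1 \le k \le 3\omega$ call $\{i_{k-1}+1, \ldots, i_k\}$ the $k$-th block. On each block the $a_i$
multiply to $e$ and the $b_i$ multiply to $f$. For $1 \leq j \leq \omega$ let $I_j$ be the union of the
blocks with numbers $j+1, j+3, \ldots, j+2\omega-1$. These $\omega$ sets are non-empty and distinct, and
\[
p_{I_j} \ = \ u \, e^j (fe)^\omega e^{\omega-j} \, v \ = \ u \, (efe)^\omega \, v .
\]
So $\sum_{I \neq \emptyset} p_I$ has the subsum $u \, (\omega (efe)^\omega) \, v$, which absorbs $uev$ by
Lemma~\ref{lemma-idempotent}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-step-1}]
Take $m$ from Lemma~\ref{lemma-ramsey}, and let $T$ be a parse tree of $A$ of width at least $m$.
We claim that $\val(T)$ is absorbed by the sum of the values of all parse trees of $A$ that have
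fewer marked nodes than $T$. (Here all marks are counted, not only the lowest ones.)

Choose $m$ lowest marks of $T$. None is an ancestor of another, so their subtrees are disjoint and we can
list them from left to right as $\nu_1, \ldots, \nu_m$. Thus
\[
\val(T) = c_0 \, x_1 c_1 \, x_2 c_2 \cdots x_m c_m ,
\]
where $x_i \in R$ is the value of the subtree at $\nu_i$ and $c_0, \ldots, c_m \in R^1$ collect the other
leaves. Let $y_i$ be the value of the default tree of the gate that labels $\nu_i$. For
$I \subseteq \{1,\ldots,m\}$, obtain $T_I$ from $T$ by putting this default tree in place of the subtree
at $\nu_i$, for every $i \in I$. Then $T_I$ is a parse tree of $A$ with $|I|$ fewer marks than $T$. The
trees $T_I$ are distinct, because $\nu_i$ is unmarked in $T_I$ exactly if $i \in I$. With
$a_i = x_i c_i$ and $b_i = y_i c_i$ we have $\val(T_I) = c_0 p_I$. By Lemma~\ref{lemma-ramsey},
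$\sum_{I \neq \emptyset} \val(T_I)$ absorbs $\val(T)$. This proves the claim.

Now start from $[A]_0 + \cdots + [A]_{m-1}$, the sum over the trees of width less than $m$. Add the values
of the remaining parse trees of $A$ one at a time, in order of non-decreasing number of marks. When a tree
is added, all trees with fewer marks are already present, so by the claim the sum does not change.
By \eqref{eq-all-trees} the final sum is $[A]$.
\end{proof}

\subsection{Step 2: Summing the parse trees of a fixed width in parallel}

\begin{proof}[Proof of Proposition~\ref{prop-step-2}]
We use induction on $d$. Replacing every right-hand side $B+C$ by $B$ gives a circuit over $\mR$ in which
each gate $A$ has the value $[A]_0$. We evaluate it with the oracle for $\CEP(\mR)$.

Let $d \geq 1$, and suppose that all $[A]_i$ with $i<d$ have been computed. At a product, the widths of the
two subtrees add up. At a sum, the width is that of the subtree, with one exception: a marked root above a
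subtree of width $0$ gives width $1$. Therefore
\begin{equation} \label{eq-recurrence}
[A]_d = \begin{cases}
\bot & \text{if $A$ is an input gate,} \\
[B]_d + [C]_d + s_A & \text{if } \rhs(A) = B+C, \\
[B]_d \, [C]_0 + [B]_0 \, [C]_d + s_A & \text{if } \rhs(A) = B \cdot C.
\end{cases}
\end{equation}
Here, for a sum, $s_A = [C]_0$ if $d=1$ and $s_A = \bot$ if $d>1$. For a product,
$s_A = \sum_{0<i<d} [B]_i \, [C]_{d-i}$.

The elements $s_A \in R_\bot$ and $[B]_0, [C]_0 \in R$ are already known, so \eqref{eq-recurrence}
multiplies unknown values only by known constants. To remove these multiplications, build in logspace a
circuit $\D$ over $(R_\bot,+)$ with a gate $A_{u,v}$ for every gate $A$ and all $u,v \in R^1$:
\[
\rhs(A_{u,v}) = \begin{cases}
\bot & \text{if $A$ is an input gate,} \\
B_{u,v} + C_{u,v} + u s_A v & \text{if } \rhs(A) = B+C, \\
B_{u,\,[C]_0 v} + C_{u [B]_0,\,v} + u s_A v & \text{if } \rhs(A) = B \cdot C.
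\end{cases}
\]
Each $u s_A v$ is a single constant, and $\D$ is acyclic because $\C$ is. By \eqref{eq-recurrence} and
induction along $\C$, the gate $A_{u,v}$ has the value $u [A]_d v$. In particular
$A_{\varepsilon,\varepsilon}$ has the value $[A]_d$.

A sum in $R_\bot$ equals $\bot$ only if all summands do. So a gate of $\D$ has the value $\bot$ exactly if
no constant from $R$ can be reached from it. We find these gates with the reachability oracle, delete them,
and drop them and the constant $\bot$ from all remaining right-hand sides. This leaves a circuit over
$\aR$ with unchanged gate values, which we evaluate with the oracle for $\CEP(\aR)$.

Since $d$ is fixed, the whole computation is a composition of a constant number of functions from
$\AC^0(\NL, \CEP(\aR), \CEP(\mR))$.
\end{proof}

This completes the proof of Theorem~\ref{thm-main}.

\section{Conclusion and outlook}

We derived the upper bound in the dichotomy of \cite{GHKL16} from one absorption law,
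Lemma~\ref{lemma-ramsey}. This law characterizes the finite $\{0,1\}$-free semirings: in a subsemiring
with identities $0 \neq 1$, the choice $a_i = 1$, $b_i = 0$ violates it for every $m$. The proof also shows
that the oracle for $\CEP(\mR)$ is needed for just one circuit, which is obtained from the input by deleting
all right summands.

The price is a worse dependence on the fixed semiring. Our algorithm has $m$ rounds, where $m$ is a Ramsey
number, whereas that of \cite{GHKL16} has at most $|R|$ phases after its preprocessing. This does not affect
Theorem~\ref{thm-main}, but it raises the question of how small $m$ can be in Lemma~\ref{lemma-ramsey}.

\end{document}
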